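\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\imi}{\mathrm{i}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\pQ}{p_{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{An elementary proof of sharp deviation bounds\\
for the squared norm of a random vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a centered random vector, $Q$ a linear mapping, and $B=Q\Var(X)Q^{\top}$.
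A theorem of Spokoiny says that $\|QX\|^{2}$ exceeds the Gaussian level
$\tr(B)+2\sqrt{x\tr(B^{2})}+2x\|B\|$ with probability at most $(1+\Delta)\ex^{-x}$, with a small $\Delta$,
when $X$ is high dimensional and sub-gaussian and its cumulant generating function is locally almost quadratic.
We give a short proof of this theorem and of the companion bound for the lower tail.
Laplace approximation, moments of Gaussian tensors, and the log-Sobolev inequality
are replaced by a quartic weight and a three-term identity for cubic forms.
The proof also shows that the sub-gaussian assumption can be dropped.
Sums of i.i.d.\ vectors serve as an illustration.
\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 60E15. Secondary 62E17

\tableofcontents

\section{Introduction}

For a Gaussian vector $\xi\sim\ND(0,B)$, write $v^{2}=\tr(B^{2})$ and $\lambda=\|B\|$.
By \citet{LM2000}, for every $x>0$
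\begin{equation}\label{eq:LM}
\begin{aligned}
 \P\bigl(\|\xi\|^{2}>\tr(B)+2v\sqrt{x}+2\lambda x\bigr)&\le \ex^{-x},\\
 \P\bigl(\|\xi\|^{2}<\tr(B)-2v\sqrt{x}\bigr)&\le \ex^{-x}.
\end{aligned}
\end{equation}
\citet{HKZ2012} carried the first inequality over to sub-gaussian vectors by means of the identity
\begin{equation}\label{eq:lin}
 \ex^{\mu\|y\|^{2}/2}=\E\,\ex^{\sqrt{\mu}\langle\gamma,y\rangle},\qquad \gamma\sim\ND(0,I).
\end{equation}
In their bound $B$ is a variance proxy, which may be far larger than the covariance.
\citet{Sp2023} recovered both levels in \eqref{eq:LM} with the true covariance,
without any independence between the coordinates; see also \citet[Appendix~B]{Sp2024}.
His proof uses \eqref{eq:lin} to write the exponential moment of the squared norm as a Laplace integral.
The outer part of this integral is controlled by sub-gaussianity.
The inner part is evaluated by a high dimensional Laplace approximation in the manner of \citet{Ka2023},
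which needs moment formulas for third order Gaussian tensors, the log-Sobolev inequality with Herbst's argument,
and an expansion of the exponential of the Taylor remainder.
More recently, \citet{KK2026} treated Laplace integrals by polynomial changes of variables.

This note shows that the Laplace integral need not be evaluated at all.
We insert into \eqref{eq:lin} a weight of the form $\ex^{-\varkappa r^{4}}\Ind(r\le g)$
and apply Markov's inequality to the resulting function of $y$.
The weight absorbs the fourth order remainder of the cumulant generating function pointwise.
The main observation, Lemma~\ref{L:cubic}, is that it also absorbs the cubic term on average, with no error term.
The cost of the weight is then read off from the fourth moment and the tail of one Gaussian norm.
For the lower tail the cubic term is purely imaginary, and taking a modulus removes it.
Beyond explicit Gaussian integrals, we use only Taylor's formula and the inequalities of
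Markov, Jensen, and Cauchy--Schwarz.

Several ingredients are borrowed.
Restricting the average in \eqref{eq:lin} to a ball is a device of \citet{SZ2013},
and monotonicity of the restricted average along rays appears in \citet{Sp2023b}.
Both papers work with a variance proxy.
\citet{PNS2023} study the sample covariance through restricted exponential moments.
The use of the characteristic function for the lower tail follows \citet{Sp2023}.
The proof of Lemma~\ref{L:cubic} is a finite version, for cubic forms, of the rotation argument of
Maurey and Pisier \citep{Pi1986}.
See \citet{OZ2016} for related decoupling identities,
and \citet{BG1999} for bounds on exponential moments in terms of the squared gradient.

\medskip
\noindent\textbf{A motivating example. Confidence sets for a mean.}
Let $\bar Y$ be the average of $n$ i.i.d.\ observations with mean $\theta$, and put $X=\sqrt{n}(\bar Y-\theta)$.
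An upper deviation bound for $\|QX\|^{2}$ is a coverage guarantee for an elliptic confidence set around $\bar Y$.
The results below justify the Gaussian choice of its radius.
They need exponential moments only near the origin,
so the observations may have Poisson or exponential tails.

\medskip
Section~\ref{S:results} states the results and compares them with those of \citet{Sp2023}.
Section~\ref{S:cubic} contains the lemma on cubic forms, and Section~\ref{S:proofs} the proofs of the theorems.
Appendix~\ref{S:gauss} recalls a few Gaussian formulas.
Appendix~\ref{S:examples} gives two examples which concern only the form of the statements.

\section{Deviation bounds for non-Gaussian quadratic forms}\label{S:results}

Throughout, $X$ is a random vector in $\R^{d}$ with $\E X=0$ and $\Sigma=\Var(X)\le I_{d}$,
and $Q\colon\R^{d}\to\R^{q}$ is linear.
The events under study do not change when $Q$ is rescaled.
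We therefore assume $\|Q\|=1$, as in the proofs of \citet{Sp2023}, and set
\[
 B=Q\Sigma Q^{\top},\qquad v^{2}=\tr(B^{2}),\qquad \lambda=\|B\|,\qquad \pQ=\tr(QQ^{\top}).
\]
From $B\le QQ^{\top}\le I_{q}$ we get
\begin{equation}\label{eq:basic}
 \lambda\le 1\le\pQ,\qquad v^{2}\le\tr(B)\le\pQ .
\end{equation}

\subsection{Concentration of the squared norm}

The upper tail requires one local condition.

\begin{description}
\item[$(\phi_{X})$]
\emph{The function $\phi_{X}(u)=\log\E\,\ex^{\langle u,X\rangle}$ is finite in a neighborhood of the ball $\|u\|\le g$,
and for all $u\in\R^{d}$ and $\|w\|\le g$}
\[
 \bigl|\E\langle u,X\rangle^{3}\bigr|\le\tau_{3}\|u\|^{3},\qquad
 \bigl|\langle\nabla^{4}\phi_{X}(w),u^{\otimes4}\rangle\bigr|\le\tau_{4}\|u\|^{4}.
\]
\end{description}
The derivative here is the fourth cumulant of $\langle u,X\rangle$ under the law tilted by $\ex^{\langle w,X\rangle}$.
Hence the values $\tau_{3},\tau_{4}$ defined in \citet{Sp2023} are admissible.

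\begin{theorem}\label{T:upper}
Assume $(\phi_{X})$ with $g^{2}\ge3\pQ$, and let $0<2\sqrt{x}\le v/3$. Then
\begin{equation}\label{eq:upper}
 \P\bigl(\|QX\|^{2}>\tr(B)+2v\sqrt{x}+2\lambda x\bigr)\le(1+\Delta_{\mu})\,\ex^{-x},
\end{equation}
where, with $\mu^{-1}=\lambda+v/(2\sqrt{x})$ and $\varkappa=\tau_{3}^{2}+\tau_{4}/24$,
\begin{equation}\label{eq:Delta}
 1+\Delta_{\mu}=\frac{\exp\bigl(\frac{27}{2}\varkappa\mu^{2}\pQ^{2}\bigr)}{1-\ex^{-g^{2}/6}}
 \le\frac{\exp\bigl(\frac{3}{2}\varkappa\,\pQ^{2}\bigr)}{1-\ex^{-\pQ/2}}\,.
\end{equation}
The last expression involves only $\tau_{3},\tau_{4},\pQ$.
As $\pQ\ge v^{2}$, it is close to one when $\tr(B^{2})\gg1$ and $(\tau_{3}^{2}+\tau_{4})\pQ^{2}\ll1$.
\end{theorem}

\begin{remark}
Theorem~\ref{T:upper} contains the main result of \citet[Theorem~2.2]{Sp2023}.
That result assumes in addition that $g\tau_{3}\le2/3$ and $\phi_{X}(u)\le C_{X}\|u\|^{2}/2$ on all of $\R^{d}$,
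and it covers the smaller range $2\sqrt{x}\le v/(3C_{X})$.
Here $C_{X}\ge1$. This convention is automatic if $\|\Sigma\|=1$.
It is used in the original proof, and the statement fails without it; see Example~\ref{E:C}.
\end{remark}

For the lower tail, the condition is imposed on the characteristic function.

\begin{description}
\item[$(f_{X})$]
\emph{It holds $\E\|X\|^{4}<\infty$, the function $\E\,\ex^{\imi\langle u,X\rangle}$ has no zeros in the ball $\|u\|\le g$,
and its continuous logarithm $f_{X}$ with $f_{X}(0)=0$ satisfies, for all $u\in\R^{d}$ and $\|w\|\le g$,}
\[
 \bigl|\langle\nabla^{4}f_{X}(w),u^{\otimes4}\rangle\bigr|\le\tilde\tau_{4}\|u\|^{4}.
\]
\end{description}

\begin{theorem}\label{T:lower}
Assume $(f_{X})$ with $g^{2}\ge3\pQ$, and let $0<x\le v^{2}/4$. Then, with $\mu=2\sqrt{x}/v$,
\begin{equation}\label{eq:lower}
 \P\bigl(\|QX\|^{2}<\tr(B)-2v\sqrt{x}\bigr)\le(2+\diamondsuit_{\mu})\,\ex^{-x},
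 \qquad
 \diamondsuit_{\mu}=\exp\bigl(\tfrac{3}{8}\tilde\tau_{4}\mu^{2}\pQ^{2}\bigr)-1 .
\end{equation}
In particular, $\diamondsuit_{\mu}\ll1$ when $\tilde\tau_{4}\,\pQ^{2}\ll1$.
\end{theorem}

\begin{remark}
This is Theorem~2.3 of \citet{Sp2023}, freed from all conditions on $\tau_{3}$.
Two differences in the error terms deserve mention.
First, the smallness condition in that theorem is printed with $\pQ$, whereas its proof leads to $\pQ^{2}$.
Second, the closed-form errors in the original proofs are quadratic in $\tau_{4}\pQ^{2}$, whereas ours are exponential.
Example~\ref{E:tau} shows that $\pQ$ is not enough, and that no error polynomial in $\tau_{4}\pQ^{2}$
is valid in the whole range of $x$.
\end{remark}

\subsection{Sums of i.i.d.\ vectors}

Let $X=n^{-1/2}\sum_{i=1}^{n}\xi_{i}$, where the $\xi_{i}$ are i.i.d.\ and centered, with covariance $\Sigma\le I_{d}$.

\begin{description}
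\item[$(\xi_{1})$]
\emph{The vector $\xi_{1}$ satisfies the two conditions above with $(\varrho,c_{3},c_{4},c_{4})$
in place of $(g,\tau_{3},\tau_{4},\tilde\tau_{4})$.}
\end{description}

The next statement contains Theorem~2.4 of \citet{Sp2023}.

\begin{theorem}\label{T:iid}
Assume $(\xi_{1})$ and $n\varrho^{2}\ge3\pQ$.
Then \eqref{eq:upper} and \eqref{eq:lower} hold in their respective ranges of $x$.
If $\delta_{n}=x\pQ^{2}/(nv^{2})\le1$, then
\[
 \Delta_{\mu}\lesssim\delta_{n}+n^{-1},\qquad \diamondsuit_{\mu}\lesssim\delta_{n},
\]
with constants depending only on $\varrho,c_{3},c_{4}$.
In particular, both errors are $O(\pQ^{2}/n)$ when $\pQ^{2}\le n$.
\end{theorem}

\subsection{Admissible deviations and critical dimension}

The range of $x$ in Theorems~\ref{T:upper} and~\ref{T:lower} is determined by $\tr(B^{2})$ alone.
For i.i.d.\ sums, the relation $\pQ^{2}\ll n$ makes the errors small throughout this range.
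Less is needed for smaller $x$: if $\tr(B^{2})\asymp\pQ$, it suffices that $(1+x)\pQ\ll n$.
For fixed $x$ this agrees with the condition $d=o(n)$ in the central limit theorem
on centered balls; see \citet{FK2024}.

\section{An exponential bound for a Gaussian cubic form}\label{S:cubic}

For a symmetric trilinear form $T$ on $\R^{d}$, abbreviate $T(u)=T(u,u,u)$.

\begin{lemma}\label{L:cubic}
Let $|T(u)|\le\tau\|u\|^{3}/6$ for all $u$, and let $W$ be a centered Gaussian vector with $\Var(W)\le I_{d}/3$. Then
\[
 \E\exp\bigl\{T(W)-\tau^{2}\|W\|^{4}\bigr\}\le1 .
\]
\end{lemma}

\begin{proof}
For unit vectors $u,w$ we have $6T(u,u,w)=T(u+w)-T(u-w)-2T(w)$ and
$\|u+w\|^{3}+\|u-w\|^{3}\le2(\|u+w\|^{2}+\|u-w\|^{2})=8$.
So $|T(u,u,w)|\le10\tau/36$, and by homogeneity
\begin{equation}\label{eq:polar}
 3\,|T(u,u,w)|\le\tau\|u\|^{2}\|w\|,\qquad u,w\in\R^{d}.
\end{equation}
Let $a,b$ be independent copies of $W$. Expanding the first term on the right shows that
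\[
 T(a)-T(b)=T(a+b,a+b,a-b)+T(a,a,-b)+T(b,b,a).
\]
Each of the three terms has the form $T(U_{j},U_{j},V_{j})$, where $V_{j}$ is centered Gaussian,
\emph{independent} of $U_{j}$, and $\Var(V_{j})\le\frac23I_{d}$.
By \eqref{eq:polar}, conditionally on $U_{j}$ the variable $3T(U_{j},U_{j},V_{j})$ is centered normal with
variance at most $\frac23\tau^{2}\|U_{j}\|^{4}$. Therefore
\[
 \E\,\ex^{3Z_{j}}\le1\qquad\text{for}\qquad Z_{j}=T(U_{j},U_{j},V_{j})-\tau^{2}\|U_{j}\|^{4}/9 .
\]
Moreover, $\sum_{j}\|U_{j}\|^{4}=\|a+b\|^{4}+\|a\|^{4}+\|b\|^{4}\le9(\|a\|^{4}+\|b\|^{4})$.
Since $T$ is odd and $-b$ has the law of $b$, the square of the expectation in the lemma equals
\[
 \E\exp\bigl\{T(a)-T(b)-\tau^{2}(\|a\|^{4}+\|b\|^{4})\bigr\}
 \le\E\,\ex^{Z_{1}+Z_{2}+Z_{3}}\le\frac13\sum_{j=1}^{3}\E\,\ex^{3Z_{j}}\le1 . \qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Below $\gamma\sim\ND(0,I_{q})$ is independent of $X$, and $\eta=\|Q^{\top}\gamma\|$.

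\subsection{Proof of Theorem~\ref{T:upper}}

Put $z=(\tr(B)+2v\sqrt{x}+2\lambda x)^{1/2}$.
The definition of $\mu$, the bound on $x$, and \eqref{eq:basic} give
\begin{equation}\label{eq:muz}
 \mu\le\frac{\mu}{1-\mu\lambda}=\frac{2\sqrt{x}}{v}\le\frac13,
 \qquad
 z^{2}\le\pQ+\frac{v^{2}}{3}+\frac{v^{2}}{18}\le\frac32\,\pQ .
\end{equation}
We apply Markov's inequality to $F(QX)$, where
\[
 F(y)=\E\bigl[\ex^{\sqrt{\mu}\langle\gamma,y\rangle}\,h(\sqrt{\mu}\,\eta)\bigr],
 \qquad
 h(r)=\ex^{-\varkappa r^{4}}\,\Ind(r\le g).
\]

\emph{Step 1: the mean of $F(QX)$.}
Let $T(u)=\E\langle u,X\rangle^{3}/6$. By Taylor's formula and $(\phi_{X})$,
\[
 \phi_{X}(u)-\varkappa\|u\|^{4}\le\tfrac12\langle\Sigma u,u\rangle+T(u)-\tau_{3}^{2}\|u\|^{4},
 \qquad\|u\|\le g .
\]
Integrate first over $X$, use this bound at $U=\sqrt{\mu}\,Q^{\top}\gamma$, and then apply \eqref{eq:tilt}:
\begin{align*}
 \E F(QX)&\le\E\exp\bigl\{\tfrac{\mu}{2}\langle B\gamma,\gamma\rangle+T(U)-\tau_{3}^{2}\|U\|^{4}\bigr\}\\
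 &=\det(I_{q}-\mu B)^{-1/2}\;\E\exp\bigl\{T(W)-\tau_{3}^{2}\|W\|^{4}\bigr\},
\end{align*}
where $W=\sqrt{\mu}\,Q^{\top}(I_{q}-\mu B)^{-1/2}\gamma$.
By \eqref{eq:muz}, $\Var(W)\le I_{d}/3$, so the last expectation is at most one by Lemma~\ref{L:cubic}.
Now \eqref{eq:det} and the choice of $\mu$ yield
\begin{equation}\label{eq:mean}
 \log\E F(QX)\le\frac{\mu\tr(B)}{2}+\frac{\mu^{2}v^{2}}{4(1-\mu\lambda)}
 =\frac{\mu\tr(B)}{2}+\frac{\mu v\sqrt{x}}{2}=\frac{\mu z^{2}}{2}-x .
\end{equation}

\emph{Step 2: the size of $F$ outside the ball of radius $z$.}
Let $R=\mu z+\sqrt{\mu}\,\eta$.
If $\|y\|=z$, then shifting $\gamma$ by $\sqrt{\mu}\,y$ and using that $h$ is nonincreasing, we get
\[
 F(y)=\ex^{\mu z^{2}/2}\,\E\,h\bigl(\|\sqrt{\mu}\,Q^{\top}\gamma+\mu Q^{\top}y\|\bigr)\ge\ex^{\mu z^{2}/2}\,\E\,h(R).
\]
By symmetry of $\gamma$, the exponential in the definition of $F$ can be replaced by $\cosh$.
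Thus $F$ is nondecreasing along rays from the origin, and the lower bound holds for all $\|y\|\ge z$.
Markov's inequality and \eqref{eq:mean} give
\begin{equation}\label{eq:markov}
 \P(\|QX\|>z)\;\E\,h(R)\le\ex^{-x}.
\end{equation}

\emph{Step 3: the cost of the weight.}
By \eqref{eq:muz} and the Cauchy--Schwarz inequality,
\[
 R^{2}\le\mu\bigl(\sqrt{\pQ/2}+\eta\bigr)^{2}\le\tfrac32\mu\,(\pQ+\eta^{2})\le\tfrac12(\pQ+\eta^{2}).
\]
Since $\E\eta^{2}=\pQ$ and $\Var(\eta^{2})=2\tr\{(QQ^{\top})^{2}\}\le2\pQ^{2}$, this gives
$\E R^{4}\le\frac{27}{2}\mu^{2}\pQ^{2}$.
Together with \eqref{eq:tail}, it also gives
\[
 \P(R>g)\le\P(\eta^{2}>2g^{2}-\pQ)\le\ex^{\pQ-g^{2}/2}\le\ex^{-g^{2}/6}.
\]
Conditioning on $R\le g$ can only decrease the mean of $R^{4}$. Hence, by Jensen's inequality,
\[
 \E\,h(R)\ge\P(R\le g)\,\ex^{-\varkappa\E R^{4}}
 \ge\bigl(1-\ex^{-g^{2}/6}\bigr)\exp\bigl(-\tfrac{27}{2}\varkappa\mu^{2}\pQ^{2}\bigr).
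\]
Substituting into \eqref{eq:markov} proves \eqref{eq:upper}.
The inequality in \eqref{eq:Delta} follows from $\mu\le1/3$ and $g^{2}\ge3\pQ$. \qed

\subsection{Proof of Theorem~\ref{T:lower}}

The cubic term of $f_{X}$ at zero is $-\imi\,\E\langle u,X\rangle^{3}/6$.
Taylor's formula for the real part of $f_{X}$ therefore gives
\[
 \bigl|\E\,\ex^{\imi\langle u,X\rangle}\bigr|
 \le\exp\bigl\{-\tfrac12\langle\Sigma u,u\rangle+\tilde\tau_{4}\|u\|^{4}/24\bigr\},\qquad\|u\|\le g .
\]
Take $u=\sqrt{\mu}\,Q^{\top}\gamma$ and note that $\mu\le1$.
If $\eta^{2}\le3\pQ$, then $\|u\|^{2}\le3\mu\pQ\le g^{2}$ and the bound applies.
Otherwise we bound the modulus by one. Consequently,
\begin{align*}
 \E\,\ex^{-\mu\|QX\|^{2}/2}=\E\,\ex^{\imi\sqrt{\mu}\langle Q^{\top}\gamma,X\rangle}
 &\le(1+\diamondsuit_{\mu})\,\E\,\ex^{-\mu\langle B\gamma,\gamma\rangle/2}+\P(\eta^{2}>3\pQ)\\
 &\le(2+\diamondsuit_{\mu})\det(I_{q}+\mu B)^{-1/2},
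\end{align*}
by \eqref{eq:tilt}, \eqref{eq:tail}, and $\mu B\le QQ^{\top}$.
By Markov's inequality and \eqref{eq:det}, the probability in \eqref{eq:lower} is at most
$(2+\diamondsuit_{\mu})\exp(\mu^{2}v^{2}/4-\mu v\sqrt{x})=(2+\diamondsuit_{\mu})\,\ex^{-x}$. \qed

\subsection{Proof of Theorem~\ref{T:iid}}

We have $\phi_{X}(u)=n\phi_{\xi_{1}}(u/\sqrt{n})$ and $f_{X}(u)=nf_{\xi_{1}}(u/\sqrt{n})$.
So Theorems~\ref{T:upper} and~\ref{T:lower} apply with
$g=\varrho\sqrt{n}$, $\tau_{3}=c_{3}/\sqrt{n}$, and $\tau_{4}=\tilde\tau_{4}=c_{4}/n$.
In both theorems $\mu^{2}\le4x/v^{2}\le1$.
Hence $\varkappa\mu^{2}\pQ^{2}$ and $\tilde\tau_{4}\mu^{2}\pQ^{2}$ are $O(\delta_{n})$, and $\delta_{n}\le\pQ^{2}/(4n)$.
Finally, $(1-\ex^{-g^{2}/6})^{-1}\le1+6/(n\varrho^{2})$. \qed

\appendix

\section{Gaussian quadratic forms}\label{S:gauss}

Let $\gamma\sim\ND(0,I_{q})$. For a symmetric matrix $M<I_{q}$ and a measurable $H\ge0$,
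a linear change of variables gives
\begin{equation}\label{eq:tilt}
 \E\bigl[\ex^{\langle M\gamma,\gamma\rangle/2}H(\gamma)\bigr]
 =\det(I_{q}-M)^{-1/2}\;\E\,H\bigl((I_{q}-M)^{-1/2}\gamma\bigr).
\end{equation}
Next, $-\log(1-t)\le t+t^{2}/\{2(1-t)\}$ on $[0,1)$, and $-\log(1+t)\le-t+t^{2}/2$ on $[0,\infty)$.
Summing over the eigenvalues of $\mu B$ for $\mu>0$, we obtain
\begin{equation}\label{eq:det}
\begin{aligned}
 \log\det(I_{q}-\mu B)^{-1/2}&\le\frac{\mu\tr(B)}{2}+\frac{\mu^{2}v^{2}}{4(1-\mu\lambda)}\qquad(\mu\lambda<1),\\
 \log\det(I_{q}+\mu B)^{-1/2}&\le-\frac{\mu\tr(B)}{2}+\frac{\mu^{2}v^{2}}{4}\,.
\end{aligned}
\end{equation}
Finally, $(1+t)/(1-t/2)\le\ex^{3t/2}$ on $[0,1]$, because the logarithm of the left side vanishes at zero
and has derivative $3/(2+t-t^{2})\le3/2$.
Markov's inequality and \eqref{eq:tilt} thus give, for every $s$,
\begin{equation}\label{eq:tail}
 \P\bigl(\|Q^{\top}\gamma\|^{2}>s\bigr)
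 \le\frac{\ex^{-s/4}}{\det(I_{q}-QQ^{\top}/2)^{1/2}}
 \le\frac{\ex^{(3\pQ-s)/4}}{\det(I_{q}+QQ^{\top})^{1/2}}\,.
\end{equation}

\section{Two examples}\label{S:examples}

In both examples $Q=I_{d}$, so that $\pQ=d$, and $X=\sqrt{sV}\,G$,
where $s>0$ is a number, $G\sim\ND(0,I_{d})$, and $V\in[0,2]$ is independent of $G$.
Then $\phi_{X}(u)\le s\|u\|^{2}$, so any $C_{X}\ge2s$ is a sub-gaussian constant of $X$.

\begin{example}\label{E:C}
Let $s=d^{-1/4}$. Let $V=2$ with probability $\alpha=\ex^{-d/200}$, and $V=1$ otherwise. Then
\[
 \phi_{X}(u)=s\|u\|^{2}/2+\log\bigl(1-\alpha+\alpha\,\ex^{s\|u\|^{2}/2}\bigr).
\]
For $g^{2}=3d$ and $d\to\infty$, the third and fourth derivatives are exponentially small on the ball $\|u\|\le g$,
while $v^{2}\ge\sqrt{d}$.
The choice $C_{X}=2s<1$ would admit $x=d/144$.
For this $x$ the level in \eqref{eq:upper} is below $1.2\,sd$ for large $d$.
It is exceeded with probability at least $\alpha/2$, and $\alpha\,\ex^{x}\to\infty$.
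So the range $2\sqrt{x}\le v/(3C_{X})$ cannot be used with arbitrary $C_{X}<1$.
\end{example}

\begin{example}\label{E:tau}
Let $V-1$ be the average of $n$ independent symmetric signs. With $\psi(u)=\log\cosh(\|u\|^{2}/2)$,
\[
 \phi_{X}(u)-s\|u\|^{2}/2=f_{X}(u)+s\|u\|^{2}/2=n\,\psi\bigl(\sqrt{s/n}\;u\bigr).
\]
The derivatives of $\log\cosh$ of order two and higher decay exponentially.
Hence the third and fourth derivatives of $\psi$ in unit directions are bounded by an absolute constant.
This gives $\tau_{3}^{2}\lesssim s^{3}/n$ and $\tau_{4}=\tilde\tau_{4}\lesssim s^{2}/n$ for every $g$,
even if $\tau_{3}$ is taken as a supremum over all tilts.

Choose $d=m^{9}$, $n=m^{7}$, $s=m^{-4}$, $x=m/36$, $C_{X}=1$, $g^{2}=3d^{2}$, and let $m\to\infty$. Then
\[
 \tr(B)=m^{5},\quad v^{2}=m,\quad \tau_{3}\pQ\le g\tau_{3}\to0,\quad
 (\tau_{3}^{2}+\tau_{4})\pQ\to0,\quad \tau_{4}\pQ^{2}\lesssim m^{3}.
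\]
Since $\|X\|^{2}=\tr(B)\,V\|G\|^{2}/d$ and $n\ll d$,
the variable $m^{-3/2}(\|X\|^{2}-\tr(B))$ is asymptotically standard normal.
The levels in \eqref{eq:upper} and \eqref{eq:lower} differ from $\tr(B)$ by $O(m)$,
so both probabilities tend to $1/2$.
Any valid factor in front of $\ex^{-x}$ thus eventually exceeds $\ex^{m/36}/3$,
which outgrows every power of $\tau_{4}\pQ^{2}$.
\end{example}

\end{document}
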